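# A classification of limit sets on the boundary of Anosov coaffine representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a torsion-free hyperbolic group dividing a strictly convex domain in $\mathbb{RP}^d$. Bobb and Farre described the limit sets of its coaffine deformations on the boundary of the projective Anosov locus, assuming that the cocycle is unexceptional and that either $d=2$ or the ending lamination is a multicurve. We classify these limit sets in every dimension, for every lamination and every cocycle. The limit set is compact, an epigraph, a hypograph, or the whole boundary of the invariant cone, and inequalities on invariant measures decide which. A non-compact limit set has positive Lebesgue measure, while a compact one has dimension at most $d-\epsilon$. We also determine exactly when the orbital and proximal limit sets agree, when the representation is divergent, and when a Cannon–Thurston map exists.

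## 1. Introduction

The limit set of a projective Anosov representation is a copy of the boundary of the group. When the representation degenerates, the limit set can become much larger, as it does for degenerate Kleinian surface groups. Bobb and Farre [BF] recently exhibited such degenerations in the coaffine group. They attached an ending lamination to each of them, and they described the limit set when this lamination has a manageable structure.

In this article we remove all assumptions on the dimension, the lamination and the cocycle. We establish the following.

- *Structure.* There are exactly four kinds of limit set, with a necessary and sufficient condition for each.
- *Orbits.* Divergence of the representation is equivalent to positivity or negativity of the cocycle.
- *Cannon–Thurston maps.* One exists only for the trivial cohomology class.
- *Size.* Positive measure, full dimension and non-compactness are equivalent.

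### 1.1 Coaffine representations, slack and drift

Throughout, $d\ge2$, $V=\mathbb R^{d+1}$, and $\Gamma$ is a torsion-free hyperbolic group. We fix an injective representation $\rho:\Gamma\to\mathrm{SL}(V)$ that divides a properly and strictly convex domain $\Omega$ and preserves a convex cone over it. Put $M=\Omega/\rho$.

Given $\varphi\in H^1(\Gamma,\mathbb R)$, set $L=e^{-\varphi}\rho$. A *cocycle* is a map $Z:\Gamma\to V^*$ with $Z(\gamma\gamma')=Z(\gamma)L(\gamma')+Z(\gamma')$. It defines the coaffine representation
$$\eta(\gamma)(y,t)=\big(L(\gamma)y,\ t+Z(\gamma)y\big)$$
on $V\oplus\mathbb R$. Let $\lambda_1^\rho(\gamma)$ be the logarithm of the spectral radius of $\rho(\gamma)$. By [BF, Proposition 1.1], $\eta$ is projective Anosov exactly when
$$\|\varphi\|_\rho=\sup_{\gamma\ne1}\frac{\varphi(\gamma)}{\lambda_1^\rho(\gamma)}<1 .$$
Our subject is the boundary case $\|\varphi\|_\rho=1$.

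The projective action preserves the cone $\mathscr C\Omega=\Omega\times\mathbb R$, whose vertex is $[e_{d+2}]$, and its ideal boundary $\partial\Omega\times\mathbb R$. The *limit set* $\Lambda$ is the closure in $\partial\Omega\times\mathbb R$ of the attracting fixed points of the proximal elements of $\eta(\Gamma)$. For $p\in\mathscr C\Omega$, the *orbital limit set* is $\Lambda^p_{orb}=\overline{\eta(\Gamma)p}\cap(\partial\Omega\times\mathbb R)$.

Following [BF], every directed segment in $\Omega$ has a non-negative *slack*. It vanishes precisely along an oriented geodesic lamination $\lambda$, the ending lamination. If $\nu$ is a probability measure on $T^1M$ invariant under the geodesic flow, let $\mathscr s(\nu)\ge0$ be its mean slack per unit time. The measures with $\mathscr s(\nu)=0$ are those carried by $\lambda$, and they form a simplex $\Delta(\lambda)$.

In §5 we associate to $Z$ a Lipschitz function on $T^1M$. Its integral $D_Z(\nu)$ is the *drift* of $\nu$, and it is linear in $Z$. On $\Delta(\lambda)$ the drift depends only on the class $[Z]$. On a closed leaf $\delta$ it has the sign of $Z(\delta)(\delta^+)$. The *positive cone* is
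$$\mathscr P=\{[Z]: D_Z(\nu)>0\text{ for all }\nu\in\Delta(\lambda)\}.$$
It agrees with the cone of [BF] wherever the latter is defined (Remark 5.3).

### 1.2 Main results

In the first four theorems, $\|\varphi\|_\rho=1$, and $d$ and $\lambda$ are arbitrary.

**Main Theorem 1 (Structure of limit sets).** *For every cocycle $Z$, exactly one of the following holds.*

1. *$\Lambda$ is compact.*
2. *$\Lambda$ is the epigraph of a lower semi-continuous function $\mathcal H:\partial\Omega\to\mathbb R\cup\{+\infty\}$.*
3. *$\Lambda$ is the hypograph of an upper semi-continuous function $\mathcal H:\partial\Omega\to\mathbb R\cup\{-\infty\}$.*
4. *$\Lambda=\partial\Omega\times\mathbb R$.*

*The set $\Lambda$ is bounded below if and only if there is $C$ such that*
$$D_Z(\nu)\ge -C\,\mathscr s(\nu)\quad\text{for every invariant probability measure }\nu. \tag{1.1}$$
*It is bounded above if and only if $-Z$ satisfies this condition.*

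*In particular, alternative 2 holds if $[Z]\in\mathscr P$, alternative 3 holds if $[Z]\in-\mathscr P$, and alternative 4 holds if $D_Z$ takes both signs on $\Delta(\lambda)$.*

**Remarks.**

1. If $\mathscr P\ne\emptyset$, then $\overline{\mathscr P}$ consists of the classes with $D_Z\ge0$ on $\Delta(\lambda)$. So the last three cases are exactly the *unexceptional* classes of [BF]. If $\mathscr P=\emptyset$, the change of sign must be assumed explicitly to conclude alternative 4, as $Z=0$ shows.
2. One might hope that $\Lambda$ is bounded below whenever $D_Z\ge0$ on $\Delta(\lambda)$. For multicurves this is observed in [BF, §13.3]. In general it is false: Theorem 8.1 gives cocycles with $D_Z\equiv0$ on $\Delta(\lambda)$ and $\Lambda=\partial\Omega\times\mathbb R$.

The next result answers [BF, Question 15.6]. Fix $o\in\Omega$, and write $\mathscr s_x(t)$ for the slack of the initial segment of length $t$ of the ray from $o$ to $x\in\partial\Omega$.

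**Main Theorem 2 (The height function).** *If $[Z]\in\mathscr P$, there are $c,C>0$ such that, for all $x\in\partial\Omega$,*
$$c\int_0^\infty e^{-\mathscr s_x(t)}dt-C\ \le\ \mathcal H(x)\ \le\ C\int_0^\infty e^{-\mathscr s_x(t)}dt+C .$$
*Thus $\mathcal H(x)=+\infty$ exactly when the integral diverges, a condition independent of the positive cocycle.*

Recall that $\eta$ is *$1$-divergent* if the ratio of the two largest singular values of $\eta(\gamma)$ tends to infinity with $\gamma$. The following answers [BF, Question 15.4].

**Main Theorem 3 (Divergence and orbital limit sets).** *The representation $\eta$ is $1$-divergent if and only if $[Z]\in\mathscr P\cup-\mathscr P$. In that case $\Lambda^p_{orb}=\Lambda$ for every $p\in\mathscr C\Omega$. Otherwise $\bigcup_p\Lambda_{orb}^p$ is dense in $\partial\Omega\times\mathbb R$.*

*Consequently, all orbital limit sets equal $\Lambda$ if and only if $[Z]\in\mathscr P\cup-\mathscr P$ or $\Lambda=\partial\Omega\times\mathbb R$.*

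**Main Theorem 4 (Cannon–Thurston maps).** *A non-constant continuous equivariant map $\partial\Gamma\to(\partial\Omega\times\mathbb R)\cup\{[e_{d+2}]\}\subset\mathbb{RP}^{d+1}$ exists if and only if $[Z]=0$.*

Our last theorem also covers the Anosov locus, where $\Lambda$ is always compact.

**Main Theorem 5 (Measure and dimension).** *There is $\epsilon>0$, depending only on $\rho$, such that the following holds whenever $\|\varphi\|_\rho\le1$.*

1. *If $\Lambda$ is not compact, it has positive $d$-dimensional Lebesgue measure. Indeed, it contains a vertical ray over every point of $\partial\Omega$ outside a set of Hausdorff dimension at most $d-1-\epsilon$.*
2. *If $\Lambda$ is compact, its upper box dimension is at most $d-\epsilon$.*

This confirms the expectation of [BF, Remark 1.6], in every dimension. It also gives a negative answer to the convergence problem in [BF, Question 15.1].

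**Main Corollary 6.** *Suppose that Anosov representations $\eta_n$, with linear parts $e^{-\varphi_n}\rho$, converge to a representation $\eta$ with non-compact limit set. Then*
$$\limsup_n\dim_H\Lambda(\eta_n)\le d-\epsilon<d=\dim_H\Lambda(\eta).$$

When $d=2$, every $\eta$ with $\|\varphi\|_\rho=1$ is a limit of such a sequence, because the dimension of the space of cocycles does not depend on $\varphi$.

### 1.3 Context and relation to other works

**The work of Bobb and Farre.** The closest earlier work is [BF]. For unexceptional cocycles, and when $\lambda$ is a multicurve or $d=2$, it proves alternatives 2–4, the equality of limit sets, and the absence of a Cannon–Thurston map. It proves positivity of the measure for multicurves. Its authors note that their methods extend to certain other laminations with a comparable finite structure.

We take from [BF] the notion of slack, the optimal tight map, and the integration of the cocycle along rays. The idea of producing a vertical ray by contracting high points with a proximal element is also theirs. The Anosov criterion has antecedents in [Bar, Lah].

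**Affine recursions.** Main Theorem 1 resembles the theorem of Guivarc'h and Le Page that the stationary law of an affine recursion with both contracting and expanding maps is supported on a half-line or on the whole line [GL]; see also [BDM, §2.5]. Main Theorem 5(2) parallels Kudryashov's dimension bound for bony attractors [Kud].

**Invariant measures.** The drift is modeled on the diffused Margulis invariant of [GLM]. The passage from closed orbits to arbitrary segments is standard in ergodic optimization; compare [LT]. Our use of Lebesgue measure on $\partial\Omega$ as a conformal measure follows [PSW].

### 1.4 Outline

After a sketch in §2 and preliminaries in §3, we obtain the four alternatives in §4. Section 5 introduces the drift and completes the proof of Main Theorem 1. Main Theorems 2–4 are proved in §6, and Main Theorem 5 in §7. Section 8 contains the example, and §9 lists two remaining questions.

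## 2. About the proofs

Let $N(\gamma)=\|L(\gamma)\|$, and let $h(\gamma)$ be the height of the image of a base point under $\eta(\gamma)$. The main estimate is
$$\|\wedge^2\eta(\gamma)\|\le C\,N(\gamma)^{2-\theta}$$
for some $\theta>0$. It implies that $h$ changes by $O(N(\gamma)^{-\theta})$ along an edge of the Cayley graph at $\gamma$, and that $\Lambda$ passes equally close to the orbit.

If $h$ is unbounded above, its values are therefore coarsely dense in a half-line. Contraction turns this coarse half-line into a ray in $\Lambda$. The argument makes no reference to $\lambda$.

Along a geodesic, $h$ is an integral discounted by $e^{-\text{slack}}$. An integration by parts shows that it is bounded below exactly when (1.1) holds. This replaces the decomposition of rays into pieces of high and low slack in [BF].

Finally, $N^{-\theta}$ decays exponentially on average along Lebesgue-typical rays. Hence $h$ converges along almost every ray, and both parts of Main Theorem 5 follow.

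## 3. Preliminaries

In §§3, 4 and 7 we assume only that $\|\varphi\|_\rho\le1$. We write $X\asymp Y$ when $X/Y$ is bounded between positive constants. Constants may depend on $\eta$ unless we say otherwise.

### 3.1 Convex divisible domains

Fix a Euclidean norm on $V$ and a word metric $|\cdot|$ on $\Gamma$. Choose $\omega\in V^*$ positive on the non-zero vectors of the closed invariant cone, and realize $\overline\Omega$ in the affine chart $\{\omega=1\}$. For $x\in\partial\Omega$, let $x^*\in V^*$ restrict on this chart to the signed distance from the tangent hyperplane at $x$. We take it positive on $\Omega$, so that it vanishes on $\overline\Omega$ only at $x$.

We use the following standard facts [Ben, BPS].

**(F1)** The boundary $\partial\Omega$ is $C^1$. The orbit map $\gamma\mapsto\gamma o$ is a quasi-isometry to the Hilbert metric and identifies $\partial\Gamma$ with $\partial\Omega$. The Hilbert geodesic flow on $T^1M$ is a topologically mixing Anosov flow. For $\gamma\ne1$, the map $\rho(\gamma)$ is proximal, with attracting point $\gamma^+$ and repelling hyperplane $\ker(\gamma^-)^*$.

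**(F2)** There is $a>0$ with $\|\wedge^2\rho(\gamma)\|\le Ce^{-a|\gamma|}\|\rho(\gamma)\|^2$.

**(F3)** If $\gamma_no\to x$ and $\gamma_n^{-1}o\to y$, with $x,y\in\partial\Omega$, then every limit of $\rho(\gamma_n)/\|\rho(\gamma_n)\|$ has image $\mathbb Rx$ and kernel $\ker y^*$.

Call a subset of $\overline\Omega\times\overline\Omega$ *separated* if its closure misses the diagonal of $\partial\Omega\times\partial\Omega$. By hyperbolicity, a family of pairs in $\Gamma o\cup\partial\Omega$ is separated exactly when the word geodesics joining them pass uniformly close to $1$.

### 3.2 The action on the cone

Put $N(\gamma)=\|L(\gamma)\|$ and $J(\gamma,y)=\omega(L(\gamma)y)$. The action on $\overline\Omega\times\mathbb R$ is
$$\gamma(y,t)=\left(\gamma y,\ \frac{t+Z(\gamma)y}{J(\gamma,y)}\right).$$
It is increasing and affine on vertical lines. Let $Q$ and $H$ denote the two coordinates, and put
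$$h(\gamma)=H\big(\gamma(o,0)\big).$$
Replacing $Z$ by $-Z$ reflects everything in $\{H=0\}$.

**Lemma 3.1.** *We have $N\ge1$. With constants independent of $\varphi$:*

1. *$J(\gamma,y)\asymp N(\gamma)$ as $(\gamma^{-1}o,y)$ ranges over a separated set. In particular this holds for $y$ in a compact subset of $\Omega$.*
2. *$N(\gamma\gamma')\asymp N(\gamma)N(\gamma')$ when $\gamma$ lies within a bounded distance of a geodesic from $1$ to $\gamma\gamma'$.*

*Proof.* The spectral radius of $L(\gamma)$ is $e^{\lambda_1^\rho(\gamma)-\varphi(\gamma)}\ge1$, so $N\ge1$.

The character cancels from both comparisons. If $J(\gamma_n,y_n)/N(\gamma_n)\to0$, then $\gamma_n\to\infty$. By (F3) and strict convexity, $y_n$ and $\gamma_n^{-1}o$ have a common subsequential limit in $\partial\Omega$. This proves (1). Item (2) follows from (1) and the identity $J(\gamma\gamma',o)=J(\gamma,\gamma'o)J(\gamma',o)$. ∎

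**Lemma 3.2.** *The set $\Lambda$ is non-empty, and it lies in every non-empty closed invariant subset of $\overline\Omega\times\mathbb R$.*

*Proof.* The element $\eta(\gamma)$ is proximal exactly when $\lambda_1^\rho(\gamma)>\varphi(\gamma)$. For $\gamma\ne1$, this holds for $\gamma$ or for $\gamma^{-1}$. The repelling hyperplane is then $\ker(\gamma^-)^*\oplus\mathbb R$. Since $\Gamma$ fixes no point of $\overline\Omega$, a non-empty invariant set contains a point $z$ with $Qz\ne\gamma^-$. The points $\gamma^nz$ converge to the attracting point of $\eta(\gamma)$. ∎

## 4. Heights of orbits and rays in the limit set

### 4.1 The exterior square

**Proposition 4.1.** *There is $\theta\in(0,1)$, depending only on $\rho$, such that $\|\wedge^2\eta(\gamma)\|\le CN(\gamma)^{2-\theta}$ for all $\gamma$.*

*Proof.* In the splitting $\wedge^2V\oplus(V\wedge e_{d+2})$, we have
$$\wedge^2\eta(\gamma)=\begin{pmatrix}\wedge^2L(\gamma)&0\\ T(\gamma)&L(\gamma)\end{pmatrix}.$$
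Let $\gamma=s_1\cdots s_n$ be a geodesic word. Put $\gamma_i=s_1\cdots s_i$ and $\gamma_i'=s_{i+1}\cdots s_n$. Then
$$T(\gamma)=\sum_{i=1}^nL(\gamma_{i-1})\,T(s_i)\,\wedge^2L(\gamma_i').$$
By (F2) and Lemma 3.1(2),
$$\|\wedge^2\eta(\gamma)\|\le C\sum_{i=0}^nN(\gamma_i)N(\gamma_i')^2e^{-a(n-i)}\le CN(\gamma)\sum_{i=0}^nN(\gamma_i')e^{-a(n-i)}.$$

The set $\{\|\varphi\|_\rho\le1\}$ is compact. So there is $b>0$, depending only on $\rho$, with $N\le e^b$ on the generators. Thus $N(\gamma_i')\le e^{b(n-i)}$. Also $N(\gamma_i')\le CN(\gamma)$, because $N(\gamma_i)\ge1$. Hence
$$N(\gamma_i')\le CN(\gamma)^{1-\theta}e^{\theta b(n-i)},$$
and any $\theta\in(0,1)$ with $\theta b<a$ works. ∎

**Corollary 4.2.** *Let $z=(y,t)$ and $z'=(y',t')$ range over a compact subset of $\overline\Omega\times\mathbb R$, and suppose that $J(\gamma,y)\asymp J(\gamma,y')\asymp N(\gamma)$. Then*
$$|\gamma y-\gamma y'|\le Ce^{-a|\gamma|},\qquad |H(\gamma z)-H(\gamma z')|\le CN(\gamma)^{-\theta}.$$

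*Proof.* View $z,z',\gamma z,\gamma z'$ as vectors in $V\oplus\mathbb R$ on which $\omega=1$. Then
$$\wedge^2\eta(\gamma)(z\wedge z')=J(\gamma,y)J(\gamma,y')\,(\gamma z\wedge\gamma z').$$
Pairing with $\omega\wedge H$ and using Proposition 4.1 gives the second bound. The first follows in the same way from (F2). ∎

In particular, for each generator $s$,
$$|\gamma so-\gamma o|\le Ce^{-a|\gamma|},\qquad|h(\gamma s)-h(\gamma)|\le CN(\gamma)^{-\theta}.\tag{4.1}$$
For $p$ in a compact subset of $\mathscr C\Omega$,
$$H(\gamma p)=h(\gamma)+O\big(N(\gamma)^{-\theta}\big).\tag{4.2}$$

If $\|\varphi\|_\rho<1$, then $N(\gamma)\ge\|\rho(\gamma)\|^{1-\|\varphi\|_\rho}$ grows exponentially in $|\gamma|$. So (4.1) shows that $h$ is bounded in that case.

**Lemma 4.3.** *For each $\gamma\in\Gamma$ there is $z_\gamma\in\Lambda$ with*
$$|Qz_\gamma-\gamma o|\le Ce^{-a|\gamma|},\qquad |H(z_\gamma)-h(\gamma)|\le CN(\gamma)^{-\theta}.$$
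*Consequently, $\Lambda$ is bounded above, or below, if and only if $h$ is.*

*Proof.* Fix $z_1,z_2\in\Lambda$ over distinct points $y_1,y_2$. Their midpoint lies in $\Omega$, and $J(\gamma,\cdot)$ is affine. So $J(\gamma,y_i)\asymp N(\gamma)$ for at least one $i$. Take $z_\gamma=\gamma z_i$ and apply Corollary 4.2.

The last assertion follows from this and from the inclusion $\Lambda\subset\overline{\Gamma(o,0)}$ given by Lemma 3.2. ∎

### 4.2 Finding vertical rays

**Proposition 4.4.** *If $h$ is unbounded above, then $\Lambda$ contains the upward vertical ray issuing from each of its points.*

*Proof.* Choose $\gamma_k$ with $h(\gamma_k)\to+\infty$ and $\gamma_ko\to x\in\partial\Omega$. We claim that for every real sequence $T_n\to+\infty$ there are points $(y_n,t_n)\in\Lambda$ with
$$y_n\to x,\qquad t_n=T_n+O(1).$$

Pick $k(n)\to\infty$ with $h(\gamma_{k(n)})\ge T_n$. Along a geodesic from $1$ to $\gamma_{k(n)}$, the function $h$ starts at $0$ and has bounded increments. So some vertex $\gamma_n'$ has $h(\gamma_n')=T_n+O(1)$, and this forces $|\gamma_n'|\to\infty$. Summing the first bound in (4.1) along the rest of the geodesic gives $\gamma_n'o\to x$. The points $z_{\gamma_n'}$ prove the claim.

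Now choose $\gamma$ with $\eta(\gamma)$ proximal and $\gamma^-\ne x$, conjugating if necessary. Let $r>1$ be its top eigenvalue and $(\gamma^+,t^+)$ its attracting point. The matrices $r^{-n}\eta(\gamma)^n$ converge to a projection that sends the vector $(x,0)$ to $c\,(\gamma^+,t^+)$, with $c>0$.

Given $u>0$, apply the claim with $T_n=cur^n$. Since $\eta(\gamma)$ fixes $e_{d+2}$,
$$r^{-n}\eta(\gamma)^n(y_n,t_n)\longrightarrow c\,(\gamma^+,\,t^++u).$$
Hence the upward ray from $(\gamma^+,t^+)$ lies in $\Lambda$.

The set of points whose closed upward ray lies in $\Lambda$ is closed and invariant, and we have shown that it is non-empty. By Lemma 3.2, it contains $\Lambda$. ∎

**Theorem 4.5.** *The set $\Lambda$ is compact if $h$ is bounded, an epigraph if $h$ is bounded only below, a hypograph if $h$ is bounded only above, and $\partial\Omega\times\mathbb R$ otherwise.*

*Proof.* The first case is Lemma 4.3.

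In the second case, $\Lambda$ is closed, bounded below and closed upwards. It is therefore the epigraph of the lower semi-continuous function $\mathcal H(x)=\inf\{t:(x,t)\in\Lambda\}$. The third case is symmetric.

In the last case, $\Lambda$ is a closed invariant union of vertical lines, and $\Gamma$ acts minimally on $\partial\Omega$. ∎

**Remark 4.6.** If $\Lambda\ne\partial\Omega\times\mathbb R$, then Lemma 3.2 applied to the frontier of $\Lambda$ shows that $\Lambda$ is nowhere dense.

When $\Lambda$ is not compact, it is the whole ideal boundary of its closed convex hull. For example, in the epigraph case let $t<\mathcal H(x)$. For $C$ large, the affine function $t-Cx^*$ lies below $\mathcal H$ and takes the value $t$ at $x$.

## 5. Slack, drift and bounding height

In this section and the next, $\|\varphi\|_\rho=1$.

### 5.1 Slack

We use the following input from [BF].

**Theorem 5.1** ([BF, §5 and Theorem 1.2]). *There is a smooth $\rho$-equivariant section $\Phi$ of the cone over $\Omega$ such that*
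$$d_\rho(p,q)=\log\frac{x^*(\Phi(q))}{x^*(\Phi(p))}$$
*is an asymmetric Finsler metric whose geodesics are segments. Here $x$ is the backward endpoint of the line directed from $p$ to $q$.*

*There is also a function $\tau:\Omega\to\mathbb R$ with*
$$\tau(\gamma p)=\tau(p)+\varphi(\gamma),\qquad\tau(q)-\tau(p)\le d_\rho(p,q).$$
*For $p\neq q$, equality holds exactly when $[p,q]$ is a positively directed segment in a leaf of a non-empty invariant oriented geodesic lamination $\lambda$.*

Let $g_t$ be the Hilbert geodesic flow and $\pi:T^1\Omega\to\Omega$ the projection. Let $\mathcal L$ be the set of unit vectors positively tangent to $\lambda$, in $T^1\Omega$ or in $T^1M$. For $t\ge0$, the slack is
$$\mathscr s(v,t)=d_\rho(\pi v,\pi g_tv)-\tau(\pi g_tv)+\tau(\pi v).$$
It is continuous, $\Gamma$-invariant, additive along orbits, and non-decreasing and Lipschitz in $t$. For $t>0$ it vanishes exactly when $v\in\mathcal L$. Set $\mathscr s(\nu)=\int\mathscr s(v,1)\,d\nu$.

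The section $e^{-\tau}\Phi$ is $L$-equivariant. Decompose its value at $\pi v$ along the two lines of $V$ given by the endpoints $v^\pm$. Let $\psi(v)$ be the component along $v^+$. Applying $(v^-)^*$ gives
$$\psi(\gamma v)=L(\gamma)\psi(v),\qquad\psi(g_tv)=e^{\mathscr s(v,t)}\psi(v).\tag{5.1}$$

### 5.2 Drift

Let $\phi$ be a smooth compactly supported function on $\Omega$ whose translates sum to $1$. Define
$$A(p)=\sum_\gamma\phi(\gamma^{-1}p)\,Z(\gamma)L(\gamma)^{-1}\in V^*.$$
The cocycle identity gives
$$A(\gamma p)L(\gamma)=A(p)+Z(\gamma).\tag{5.2}$$
In other words, $\eta(\gamma)$ maps the graph of the functional $A(p)$ to the graph of $A(\gamma p)$.

The function $f(v)=dA(v)(\psi(v))$ is $\Gamma$-invariant. It is Lipschitz on $T^1M$, because $\tau$ and the endpoint maps are locally Lipschitz. Define
$$D_Z(\nu)=\int f\,d\nu,\qquad F(v,t)=\int_0^te^{-\mathscr s(v,u)}f(g_uv)\,du .$$
By (5.1),
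$$F(v,t)=\big(A(\pi g_tv)-A(\pi v)\big)(\psi(v)).\tag{5.3}$$

Suppose that $A'$ is a smooth solution of (5.2) for a cohomologous cocycle $Z+\alpha L-\alpha$. Then $(A'-A-\alpha)(\pi v)(\psi(v))$ is a continuous function on $T^1M$. Along $\mathcal L$, its derivative is the difference of the two functions $f$. So on $\Delta(\lambda)$ the drift depends only on $[Z]$.

Let $\mathcal K\subset T^1\Omega$ be a compact set that surjects onto $T^1M$ and contains the unit vectors at $o$. Say that $\gamma$ *follows* $(v,t)$ if $t\ge0$ and both $v$ and $\gamma^{-1}g_tv$ lie in $\mathcal K$. In that case $1+|\gamma|\asymp1+t$. Every $\gamma$ follows some $(v,t)$ with $\pi v=o$, and every $(v,t)\in\mathcal K\times[0,\infty)$ is followed by some $\gamma$.

**Lemma 5.2.** *If $\gamma$ follows $(v,t)$, then*
$$N(\gamma)\asymp e^{\mathscr s(v,t)},\qquad h(\gamma)=\frac{F(v,t)}{\omega(\psi(v))}+O(1),$$
*and $\omega(\psi(v))\asymp1$.*

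*Proof.* The last assertion follows from compactness of $\mathcal K$. Put $w=\gamma^{-1}g_tv$. The point $\pi w$ stays in a compact set and lies on the segment from $\gamma^{-1}\pi v$ to $w^+$. Also, $\gamma^{-1}\pi v$ is at bounded distance from $\gamma^{-1}o$. Hence the pairs $(\gamma^{-1}o,w^+)$ are separated, and $J(\gamma,w^+)\asymp N(\gamma)$.

By (5.1), $L(\gamma)\psi(w)=e^{\mathscr s(v,t)}\psi(v)$. This gives the first estimate.

The point $z=(w^+,A(\pi w)(w^+))$ stays in a compact set. By (5.2) and (5.3),
$$H(\gamma z)=A(\pi g_tv)(v^+)=A(\pi v)(v^+)+\frac{F(v,t)}{\omega(\psi(v))}.$$
Now apply Corollary 4.2 to $z$ and $(o,0)$. ∎

**Remark 5.3.** For a closed leaf with holonomy $\delta$, equations (5.2) and (5.3) show that the integral of $f$ over a period is $Z(\delta)(\psi(v))$. This is the quantity used in [BF, §10].

For the other minimal laminations on surfaces, [BF, §11] requires that the limit points of $Z(\gamma_n)/n$ be positive on $\Omega$, where $\gamma_n$ follows a leaf for $n$ returns to a transversal. By Lemma 5.2 and the ergodic theorem, this is equivalent to positivity of the drift. So the two definitions of $\mathscr P$ agree.

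### 5.3 The criterion for boundedness

**Proposition 5.4.** *The following are equivalent.*

1. *$\Lambda$ is bounded below.*
2. *$F$ is bounded below on $T^1M\times[0,\infty)$.*
3. *For some $C\ge 0$, $\int_0^tf(g_uv)\,du\ge-C-C\,\mathscr s(v,t)$ for all $v$ and $t\ge0$.*
4. *For some $C$, condition (1.1) holds.*
5. *For some $C$, the inequality in (1.1) holds for the measures carried by closed geodesics.*

*Proof.* The equivalence of (1) and (2) follows from Lemmas 4.3 and 5.2. Below, fix $v$ and abbreviate $S(u)=\mathscr s(v,u)$.

(2)⇒(3). Suppose $F\ge-C$. The Lipschitz function $G(u)=F(g_uv,t-u)$ satisfies $G'=S'G-f(g_uv)$ almost everywhere, and $G(t)=0$. Therefore
$$\int_0^tf(g_uv)\,du=G(0)+\int_0^tG\,dS\ge-C-CS(t).$$

(3)⇒(2). The function $K(t)=\int_0^tf(g_uv)\,du+CS(t)$ satisfies $K\ge-C$ and $K(0)=0$. Integration by parts gives
$$F(v,t)+C\big(1-e^{-S(t)}\big)=\int_0^te^{-S}dK=e^{-S(t)}K(t)+\int_0^tK\,d(-e^{-S})\ge-C .$$
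So $F\ge-2C$.

(3)⇒(4). Integrate against $\nu$, divide by $t$, and let $t\to\infty$.

(4)⇒(5) is immediate.

(5)⇒(3). We use specification and exponential shadowing for mixing Anosov flows [KH]. Given $(v,t)$, there is a closed orbit of period $t+O(1)$ that is $O(e^{-c\min(u,t-u)})$-close to $g_uv$ for $0\le u\le t$. Since $f$ is Lipschitz, its integrals over the segment and over the closed orbit differ by $O(1)$. The two slacks also differ by $O(1)$, by the triangle inequality. ∎

### 5.4 Heights in the positive cone

Write $I(v,t)=\int_0^te^{-\mathscr s(v,u)}du$.

**Proposition 5.5.** *If $[Z]\in\mathscr P$, there are $c,C>0$ such that, for all $v$ and $t\ge0$,*
$$c\,I(v,t)-C\le F(v,t)\le C\,I(v,t).$$

*Proof.* The upper bound holds because $f$ is bounded.

There is $T>0$ such that $F(\cdot,T)>0$ on $\mathcal L$. Otherwise there would be arbitrarily long orbit segments in $\mathcal L$ on which $f$ has non-positive integral. Their empirical measures would accumulate on some $\nu\in\Delta(\lambda)$ with $D_Z(\nu)\le0$.

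Off $\mathcal L$, we have $\mathscr s(\cdot,T)>0$. By compactness of $T^1M$, there are $c,C>0$ with
$$F(v,T)\ge c-C\big(1-e^{-\mathscr s(v,T)}\big)\quad\text{for all }v .$$
Put $w_k=e^{-\mathscr s(v,kT)}$. Then
$$F(v,nT)=\sum_{k<n}w_kF(g_{kT}v,T)\ge c\sum_{k<n}w_k-C\sum_{k<n}(w_k-w_{k+1})\ge\frac cT\,I(v,nT)-C .$$
A remaining interval of length less than $T$ changes $F$ and $I$ by a bounded amount. ∎

*Proof of Main Theorem 1.* The alternatives are given by Theorem 4.5, and the criterion by Proposition 5.4.

If $D_Z(\nu)>0$ for some $\nu\in\Delta(\lambda)$, then $-Z$ violates (1.1), so $\Lambda$ is unbounded above. Likewise, a negative drift on $\Delta(\lambda)$ makes $\Lambda$ unbounded below. If $[Z]\in\mathscr P$, then $\Lambda$ is bounded below by Proposition 5.5, and the case of $-\mathscr P$ is symmetric. The three special cases follow. ∎

## 6. Divergence, orbital limit sets and boundary maps

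### 6.1 Divergence

Apply (4.2) at $d+1$ points of $\Omega\times\{0\}$ that project to a basis of $V$. This bounds $\|Z(\gamma)\|$ and gives
$$\|\eta(\gamma)\|\asymp N(\gamma)\big(1+|h(\gamma)|\big).\tag{6.1}$$

**Proposition 6.1.** *The following are equivalent.*

1. *$\eta$ is $1$-divergent.*
2. *$\|\eta(\gamma)\|\to\infty$ as $\gamma\to\infty$.*
3. *$[Z]\in\mathscr P\cup-\mathscr P$.*

*Proof.* The ratio of the two largest singular values is $\|\eta(\gamma)\|^2/\|\wedge^2\eta(\gamma)\|$. We have
$$1\le N(\gamma)\le\|\wedge^2\eta(\gamma)\|\le CN(\gamma)^{2-\theta}\le C\|\eta(\gamma)\|^{2-\theta}.$$
So (1) and (2) are equivalent.

Suppose $[Z]\in\mathscr P$. Let $\gamma\to\infty$ with $N(\gamma)$ bounded, and let $\gamma$ follow $(v,t)$. By Lemma 5.2, $\mathscr s(v,t)$ is bounded, so $I(v,t)\asymp t\to\infty$. Proposition 5.5 gives $h(\gamma)\to+\infty$, and (2) follows from (6.1). The case of $-\mathscr P$ is symmetric.

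Now assume (2). By (6.1) and Lemma 5.2, $|F(v,t)|\to\infty$ as $t\to\infty$, uniformly for $v\in\mathcal L$. Choose $T$ such that $|F(v,t)|\ge1$ for $v\in\mathcal L$ and $t\ge T$. If $F(\cdot,T)$ has constant sign on $\mathcal L$, then (3) follows by integration.

Otherwise, there are $v_\pm\in\mathcal L\cap\mathcal K$ with $F(v_\pm,t)\to\pm\infty$. Let $\gamma_n$ follow $(v_+,n)$ and let $\gamma_m'$ follow $(v_-,m)$, with $\gamma_0'=1$. The function $N$ is bounded on both sequences, and hence on the products $\gamma_n\gamma_m'$.

Fix a large $n$, so that $h(\gamma_n)>0$. As $m\to\infty$,
$$Z(\gamma_n\gamma_m')o=Z(\gamma_n)L(\gamma_m')o+Z(\gamma_m')o\longrightarrow-\infty,$$
so $h(\gamma_n\gamma_m')\to-\infty$. By (4.1), the increments in $m$ are bounded independently of $n$. We can therefore choose $m_n$ with $h(\gamma_n\gamma'_{m_n})=O(1)$. By (6.1), the matrices $\eta(\gamma_n\gamma_{m_n}')$ are bounded.

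Finally, $\varphi=\log\|\rho\|-\log N$. Hence $\varphi(\gamma_n)\to\infty$, while $\varphi(\gamma_m')$ is bounded below. The elements $\gamma_n\gamma'_{m_n}$ thus tend to infinity, contradicting (2). ∎

Suppose that $\gamma_n\to\infty$ with $\eta(\gamma_n)$ bounded. By (F3) and $N\ge1$, a subsequence converges to a linear map
$$(y,t)\longmapsto\big(\beta(y)\,x,\ t+\alpha(y)\big).\tag{6.2}$$
Here $x\in\partial\Omega$, $\alpha\in V^*$, and $\beta$ is a positive multiple of $x_0^*$ for some $x_0\in\partial\Omega$.

### 6.2 Proofs of Main Theorems 2, 3 and 4

*Proof of Main Theorem 3.* The first assertion is Proposition 6.1. By Lemma 3.2, we always have $\Lambda\subset\Lambda^p_{orb}$.

Suppose that $\eta$ is divergent and that $\gamma_np\to z\in\partial\Omega\times\mathbb R$. By (4.2), $h(\gamma_n)$ is bounded, so (6.1) forces $N(\gamma_n)\to\infty$. Lemma 4.3 and (4.2) now give $z_{\gamma_n}\to z$. Hence $z\in\Lambda$.

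If $\eta$ is not divergent, there is a limit (6.2). It shows that
$$\big(x,\ (t+\alpha(o))/\beta(o)\big)\in\Lambda_{orb}^{(o,t)}\quad\text{for every }t\in\mathbb R.$$
The union of the orbital limit sets is thus an invariant set containing a vertical line, and so it is dense. ∎

*Proof of Main Theorem 2.* By Main Theorem 3, $\mathcal H(x)=\liminf_{\gamma o\to x}h(\gamma)$. Let $v_x$ be the unit vector at $o$ pointing to $x$.

For the upper bound, take elements following $(v_x,t)$ with $t\to\infty$, and apply Lemma 5.2 and Proposition 5.5.

For the lower bound, let $\gamma_no\to x$. Then $\gamma_n$ follows some $(v_n,t_n)$ with $v_n\to v_x$ and $t_n\to\infty$. Fatou's lemma gives $\liminf I(v_n,t_n)\ge I(v_x,\infty)$, and the same two results apply. ∎

*Proof of Main Theorem 4.* If $Z=\alpha L-\alpha$, then $y\mapsto(y,\alpha(y))$ is a map as required.

Conversely, let $\xi$ be such a map. The set $\xi^{-1}([e_{d+2}])$ is closed, invariant and proper, so it is empty. Thus $Q\xi$ is a continuous equivariant self-map of $\partial\Omega$. It is non-constant, because $\Gamma$ has no fixed point.

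For $\gamma\ne1$, choose $y\ne\gamma^-$ with $Q\xi(y)\ne\gamma^-$. Iterating $\gamma$ gives $Q\xi(\gamma^+)=\gamma^+$. By density, $Q\xi$ is the identity. So the image of $\xi$ is the graph of a continuous function $k$.

This graph contains $\Lambda$, so $h$ is bounded. Elements following a leaf of $\lambda$ then have bounded image under $\eta$, and we obtain a limit (6.2). Since the graph is closed and invariant,
$$k(y)+\alpha(y)=k(x)\beta(y)\quad\text{for all }y\in\partial\Omega\setminus\{x_0\} .$$
By continuity, $k$ is the restriction of a linear functional. The graph of this functional is an invariant hyperplane, so $Z$ is a coboundary. ∎

## 7. Measure and dimension of the limit set

Here $\|\varphi\|_\rho\le1$, and $m$ denotes surface measure on $\partial\Omega$. In §§7.1–7.2, all constants other than those indexed by $R$ depend only on $\rho$.

### 7.1 Shadows

For a small $\epsilon_0>0$, define
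$$O(\gamma)=\{x\in\partial\Omega:|\gamma^{-1}x-\gamma^{-1}o|\ge\epsilon_0\}.$$
Let $e^\kappa>1$ be a common Lipschitz constant for the generators and their inverses on $\overline\Omega$. Put $\delta_n=\epsilon_0e^{-\kappa n}$. We fix $\epsilon_0$ small enough for the following to hold.

**(S1)** If $\gamma$ is the $n$th vertex of a geodesic ray from $1$ to $x$, then $O(\gamma)$ contains the $\delta_n$-ball about $x$ in $\partial\Omega$. Indeed, such pairs $(\gamma^{-1}o,\gamma^{-1}x)$ are separated, so we may assume that their two entries are at least $2\epsilon_0$ apart.

**(S2)** If $x\in O(\gamma)$, then $\gamma$ is within bounded distance of the $|\gamma|$th vertex of any geodesic ray from $1$ to $x$. In particular, the shadows with $|\gamma|=n$ cover $\partial\Omega$ with bounded multiplicity.

**(S3)** There are non-empty open sets $W_1,W_2\subset\partial\Omega$ such that each $\gamma^{-1}O(\gamma)$ contains one of them. Take the $\epsilon_0$-balls about two points more than $4\epsilon_0$ apart.

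**Lemma 7.1.** *For Borel sets $B\subset\gamma^{-1}O(\gamma)$, we have $m(\gamma B)\asymp m(O(\gamma))\,m(B)$.*

*Proof.* Put $j(y)=\omega(\rho(\gamma)y)$. The Jacobian of $\gamma$ on the affine chart is $j^{-(d+1)}$.

For $y\in\partial\Omega$, write $(\gamma y)^*\circ\rho(\gamma)=c_y\,y^*$. The derivative of $\gamma$ at $y$ multiplies the normal component of a vector by $c_y/j(y)$. Hence its Jacobian along $\partial\Omega$ is
$$j(y)^{-d}c_y^{-1}\asymp j(y)^{-d}\,\|y^*\circ\rho(\gamma)^{-1}\|.$$

Let $y\in\gamma^{-1}O(\gamma)$. Lemma 3.1 gives $j(y)\asymp\|\rho(\gamma)\|$. The same compactness argument, with (F3) applied to $\gamma^{-1}$, gives $\|y^*\circ\rho(\gamma)^{-1}\|\asymp\|\rho(\gamma)^{-1}\|$. So the Jacobian is constant on $\gamma^{-1}O(\gamma)$ up to a bounded factor. By (S3), this set has measure $\asymp1$. ∎

Define the non-decreasing sequence of Borel functions
$$N_n(x)=\max\{N(\gamma):|\gamma|\le n,\ x\in O(\gamma)\}.$$
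Suppose $x\in O(\gamma)$ and $|\gamma|=n$. Then
$$N_n(x)\asymp N(\gamma),\qquad N_{n+k}(x)\asymp N(\gamma)\,N_k(\gamma^{-1}x).\tag{7.1}$$
The first comparison follows from (S2), Lemma 3.1(2) and $N\ge1$. For the second, let $\gamma'$ be the $k$th vertex of a ray from $1$ to $\gamma^{-1}x$. Then $\gamma\gamma'$ is within bounded distance of the $(n+k)$th vertex of a ray from $1$ to $x$, and Lemma 3.1(2) applies again.

### 7.2 Slack along typical rays

**Proposition 7.2.** *There are $c,C>0$, depending only on $\rho$, such that*
$$u_n:=\int N_n^{-\theta}\,dm\le Ce^{-cn}.$$

*Proof.* By (7.1), Lemma 7.1 and (S2),
$$u_{n+k}\le C\,u_k\sum_{|\gamma|=n}m(O(\gamma))N(\gamma)^{-\theta}\le C_0\,u_nu_k .\tag{7.2}$$

We next show that $u_n\to0$ for each $\varphi$. It suffices to prove that $m\{N_n\le R\}\to0$ for every $R$. Let $C_1$ be a constant for both comparisons in (7.1).

Choose $\gamma_i$ with $\eta(\gamma_i)$ proximal and $\gamma_i^+\in W_i$, for $i=1,2$. This is possible by conjugation and minimality. Since $N(\gamma_i^j)$ grows exponentially in $j$, we have $N_k(\gamma_i^+)\to\infty$. By (S1) and (7.1), there are $k$ and non-empty open sets $W_i'\subset W_i$ on which $N_k>C_1^2R$. Put
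$$E_n=\{N_n\le C_1R<N_{n+k}\}.$$

The set $\{N_n\le R\}$ is covered by the shadows $O(\gamma)$ with $|\gamma|=n$ and $N(\gamma)\le R$. By (S3), each of these contains $\gamma W_i'$ for some $i$, and (7.1) gives $\gamma W_i'\subset E_n$. Lemma 7.1 and bounded multiplicity yield
$$m\{N_n\le R\}\le C_R\,m(E_n).$$
As $N_n$ is monotone in $n$, each point belongs to at most $k$ of the sets $E_n$. Therefore $m(E_n)\to0$, and so $u_n\to0$.

For each $\varphi$, we can now choose $k$ with $C_0u_k<1/2$. This inequality persists near $\varphi$, and there (7.2) gives $u_n\le C2^{-n/k}$. Compactness of $\{\|\varphi\|_\rho\le1\}$ makes the constants uniform. ∎

### 7.3 Proof of Main Theorem 5

Let $c$ be as in Proposition 7.2, and set $\epsilon=\min\{1,c/(2\kappa)\}$.

**The non-compact case.** Let
$$B_n=\{N_n^{-\theta}\ge e^{-cn/2}\},\qquad E=\limsup_n B_n.$$
Take a maximal $\delta_n$-separated subset of $B_n$. The balls of radius $\delta_n/2$ about its points are disjoint, and each has measure $\asymp\delta_n^{d-1}$. By (S1) and (7.1), $N_n^{-\theta}\ge e^{-cn/2}/C$ on these balls.

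Proposition 7.2 then shows that $B_n$ is covered by at most $C\delta_n^{-(d-1)}e^{-cn/2}$ balls of radius $\delta_n$. Hence $\dim_HE\le d-1-\epsilon$.

Let $x\notin E$, and let $(\gamma_n)$ be a geodesic ray from $1$ to $x$. Then $\sum_nN(\gamma_n)^{-\theta}<\infty$. By (4.1), $h(\gamma_n)$ converges, and by Lemma 4.3 the points $z_{\gamma_n}$ converge to a point of $\Lambda$ over $x$.

If $\Lambda$ is not compact, Theorem 4.5 shows that it contains a vertical ray over $x$. Since $m(E)=0$, Fubini's theorem gives $\Lambda$ positive measure.

**The compact case.** Take a maximal $\delta_n$-separated set $\{x_j\}\subset\partial\Omega$. Let $\gamma_j$ be the $n$th vertex of a geodesic ray from $1$ to $x_j$.

By (S1), each point of $\Lambda$ over the $\delta_n$-ball about $x_j$ has the form $\gamma_jz$, where $z\in\Lambda$ and $J(\gamma_j,Qz)\asymp N(\gamma_j)$. Since $\Lambda$ is compact, Corollary 4.2 confines the heights of these points to an interval of length $CN(\gamma_j)^{-\theta}$.

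The number of balls of radius $\delta_n$ needed to cover $\Lambda$ is therefore at most
$$C\sum_j\left(1+\frac{N(\gamma_j)^{-\theta}}{\delta_n}\right)\le C\delta_n^{-(d-1)}+C\delta_n^{-d}\int N_n^{-\theta}dm\le C\delta_n^{-(d-\epsilon)}.$$
The constant $C$ may depend on $\eta$, but $\epsilon$ does not. This bounds the upper box dimension by $d-\epsilon$. ∎

Main Corollary 6 follows, because $\Lambda$ is compact whenever $\|\varphi\|_\rho<1$.

## 8. A cocycle with no drift and full limit set

We now show that the measures outside $\Delta(\lambda)$ cannot be omitted from (1.1). For the occurrence of laminations as in the next theorem, see [BF, Remark 1.3]. The construction resembles the bending cocycles of [BF24], but uses a different covector along each leaf.

**Theorem 8.1.** *Let $d=2$ and $\|\varphi\|_\rho=1$. Suppose that $\lambda$ projects to a lamination of $M$ with a minimal component that is not a closed curve. Then there is a cocycle $Z$ with $D_Z\equiv0$ on $\Delta(\lambda)$ and $\Lambda=\partial\Omega\times\mathbb R$.*

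*Proof.* Let $\mu\subset\Omega$ be the preimage of this component. It carries a non-zero $\Gamma$-invariant transverse measure $\mathfrak m$, which has no atoms.

By (5.1), $\psi$ takes a constant value $\psi_\ell$ on each leaf $\ell$ of $\mu$. Let $\beta_\ell$ be the multiple of $(\ell^-)^*$ with $\beta_\ell(\psi_\ell)=1$. Both depend continuously on $\ell$, and $\beta_{\gamma\ell}L(\gamma)=\beta_\ell$.

**1) The cocycle.** Let $\mathbf 1_\ell$ be the indicator of the left side of $\ell$. Define
$$B(p)=\int\big(\mathbf 1_\ell(p)-\mathbf 1_\ell(o)\big)\,\beta_\ell\,d\mathfrak m(\ell),\qquad Z(\gamma)=-B(\gamma^{-1}o).$$
Since $\Gamma$ preserves the orientation of $\Omega$, we have $B(\gamma p)L(\gamma)=B(p)+Z(\gamma)$. In particular, $Z$ is a cocycle.

The map $B$ is continuous, and it takes a constant value $B_\ell$ on each leaf $\ell$ of $\lambda$. The function $(A-B)(\pi v)(\psi(v))$ is continuous and $\Gamma$-invariant, hence bounded. By (5.3), $F$ is bounded on $\mathcal L\times[0,\infty)$. So $D_Z\equiv0$ on $\Delta(\lambda)$.

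**2) Comparing fibers.** Let $\ell,\ell'$ be leaves of $\mu$, with positive unit tangents $v,v'$. By minimality, there are $t_n\to\infty$ and $\gamma_n\in\Gamma$ with $\gamma_n^{-1}g_{t_n}v\to v'$. Then $N(\gamma_n)$ is bounded by Lemma 5.2, and $\gamma_n^{-1}o\to\ell'^-$.

By (F3) and (5.1), $L(\gamma_n)$ converges to $y\mapsto\beta_{\ell'}(y)\psi_\ell$. Each $L(\gamma_n)$ has spectral radius at least $1$, so
$$\beta_{\ell'}(\psi_\ell)\ge1\quad\text{for all leaves }\ell,\ell'\text{ of }\mu.\tag{8.1}$$

For $z=(y,t)$ with $y\ne\ell^-$, put
$$a_\ell(z)=\frac{t-B_\ell(y)}{\beta_\ell(y)}.$$
This is an increasing affine coordinate on each vertical line where it is defined, and $a_{\gamma\ell}(\gamma z)=a_\ell(z)$. Let $S_\ell$ be the set of values of $a_\ell$ on $\Lambda\cap Q^{-1}(\ell^+)$.

If $z\in\Lambda$ and $Qz\ne\ell'^-$, then $Q(\gamma_nz)\to\ell^+$ and
$$a_\ell(\gamma_nz)=a_{\gamma_n^{-1}\ell}(z)\longrightarrow a_{\ell'}(z).$$
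Thus $a_{\ell'}(z)\in S_\ell$. It follows that $S_\ell=S$ is a non-empty closed set independent of $\ell$, and that it contains $a_\ell(z)$ for all $z\in\Lambda$ with $Qz\ne\ell^-$.

**3) Unboundedness.** Suppose that $\Lambda$ is bounded above, and let $b=\max S$. Apply $a_\ell$ to the point of $\Lambda$ over $\ell'^+$ at which $a_{\ell'}=b$. This gives
$$(B_{\ell'}-B_\ell)(\psi_{\ell'})\le b\,\big(\beta_\ell(\psi_{\ell'})-1\big).$$

Fix a short transversal of positive mass, crossed by all leaves in the same direction. Let $\ell,\ell'$ cross it, with $\ell'$ to the left of $\ell$. By (8.1), the left-hand side is at least the mass $\mathfrak m[\ell,\ell']$ between the two leaves. Using (8.1) again,
$$\mathfrak m[\ell,\ell']\le|b|\big(\beta_\ell(\psi_{\ell'})\beta_{\ell'}(\psi_\ell)-1\big)\le C\,\|\beta_\ell\wedge\beta_{\ell'}\|\,\|\psi_\ell\wedge\psi_{\ell'}\|.\tag{8.2}$$
The second inequality holds because the expression in parentheses is, up to sign, the pairing of the two bivectors.

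Choose leaves $\ell_0,\dots,\ell_n$ that cut the transversal into $n$ pieces of equal mass. The points $\ell_i^+$ move monotonically along the convex curve $\partial\Omega$. The tangent lines at $\ell_i^-$ move monotonically along the dual convex curve. Both curves are rectifiable, so the sums
$$\sum_i\|\psi_{\ell_i}\wedge\psi_{\ell_{i+1}}\|\qquad\text{and}\qquad\sum_i\|\beta_{\ell_i}\wedge\beta_{\ell_{i+1}}\|$$
are bounded independently of $n$.

By (8.2) and the Cauchy–Schwarz inequality, $\sum_i\mathfrak m[\ell_i,\ell_{i+1}]^{1/2}$ is also bounded. But this sum is a positive multiple of $\sqrt n$, a contradiction.

If $\Lambda$ is bounded below, take $b=\min S$ and $\ell'$ to the right of $\ell$. This again gives (8.2), and the same contradiction. By Theorem 4.5, $\Lambda=\partial\Omega\times\mathbb R$. ∎

## 9. Questions

Condition (1.1) decides the type of every limit set, but for borderline cocycles it involves infinitely many closed geodesics.

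**Question 9.1.** When $d=2$, can it be replaced by finitely many linear conditions on $[Z]$?

We have not computed the optimal $\epsilon$ in Main Theorem 5.

**Question 9.2.** What is the exact Hausdorff dimension of a compact limit set when $\|\varphi\|_\rho=1$ and $[Z]\ne0$?
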